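# The possible values of the reduced cofinalities of the nonstationary ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matet, Rosłanowski and Shelah showed that the reduced cofinality of $NS_\kappa$ can be smaller than its cofinality. We prove an Easton-type theorem: over a model of GCH, the bounding number, the reduced cofinality and $2^\kappa$ can be prescribed at all regular uncountable $\kappa$ simultaneously, subject only to their elementary ZFC constraints. Over any model of $\kappa^{<\kappa}=\kappa$, we give necessary and sufficient conditions for forcing a prescribed sequence of values $\mathrm{cof}^{<\sigma}(NS_\kappa)$ below $\mathfrak b_\kappa^{+\mathfrak b_\kappa}$. Both results follow from a Hechler-type theorem for semilattices.

## 1. Introduction

Throughout, $\kappa$ is a regular uncountable cardinal. For an infinite cardinal $\sigma\le\kappa$, let $\mathrm{cof}^{<\sigma}(NS_\kappa)$ be the least size of a family $\mathcal F\subseteq NS_\kappa$ such that every nonstationary subset of $\kappa$ is covered by fewer than $\sigma$ members of $\mathcal F$. For $\sigma=\omega$ this is the cofinality $\mathrm{cof}(NS_\kappa)$. For $\sigma=\kappa$ it is the *reduced cofinality* $\overline{\mathrm{cof}}(NS_\kappa)$.

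Let $\mathfrak b_\kappa$ and $\mathfrak d_\kappa$ be the bounding and dominating numbers of $({}^\kappa\kappa,\le^*)$, and let $\mathrm{cov}(\mathcal M_\kappa)$ be the least number of nowhere dense sets covering ${}^\kappa\kappa$ in the bounded topology. Then $\mathrm{cov}(\mathcal M_\kappa)\le\mathfrak d_\kappa=\mathrm{cof}(NS_\kappa)$. The equality is due to Landver; see [MRS].

### Previous results

The best separation results I know are those of Matet, Rosłanowski and Shelah [MRS].

* Under GCH, for one given $\kappa$, they force $\overline{\mathrm{cof}}(NS_\kappa)=\kappa^{+\omega}$ and $\mathrm{cof}(NS_\kappa)=2^\kappa=\kappa^{+\omega+1}$.
* From a cardinal $\nu$ with $o(\nu)=\nu^{++}$, they obtain $\overline{\mathrm{cof}}(NS_{\omega_1})=\aleph_{\omega+1}$ and $\mathrm{cov}(\mathcal M_{\omega_1})=\aleph_{\omega+2}$.
* More generally, suppose that $\kappa^{<\kappa}=\kappa$, that $\operatorname{cf}\mu<\kappa<\mu<\mu^{\operatorname{cf}\mu}=2^\kappa$, and that $\nu^{\operatorname{cf}\mu}<\mu$ for all $\nu<\mu$. They can make $\mathrm{cof}^{<(\operatorname{cf}\mu)^+}(NS_\kappa)$ equal to $\mu$, or to a regular cardinal in $(\mu,2^\kappa)$, while $\mathrm{cov}(\mathcal M_\kappa)=2^\kappa$. They also treat finitely many such $\mu$ at once.

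These constructions concern a single $\kappa$, give $2^\kappa=\overline{\mathrm{cof}}(NS_\kappa)^{<\kappa}$, and do not prescribe $\mathfrak b_\kappa$. Cummings and Shelah [CS] proved an Easton-type theorem for $(\mathfrak b_\kappa,\mathfrak d_\kappa,2^\kappa)$, which does not address reduced cofinalities.

### New results

**Theorem A.** Assume GCH. Let $\kappa\mapsto(\beta_\kappa,\mu_\kappa,\lambda_\kappa)$ be a class function assigning a triple of cardinals to each regular uncountable cardinal. Suppose that $\kappa\mapsto\lambda_\kappa$ is nondecreasing and that
$$\kappa<\beta_\kappa=\operatorname{cf}\beta_\kappa\le\mu_\kappa\le\lambda_\kappa,\qquad \operatorname{cf}\mu_\kappa\notin[\kappa,\beta_\kappa),\qquad \operatorname{cf}\lambda_\kappa>\kappa .$$
Then there is a cofinality-preserving class-generic extension satisfying ZFC in which, for every regular uncountable $\kappa$,
$$\mathfrak b_\kappa=\beta_\kappa,\qquad \overline{\mathrm{cof}}(NS_\kappa)=\mu_\kappa,\qquad 2^\kappa=\lambda_\kappa .$$
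Moreover, $\mathrm{cof}^{<\sigma}(NS_\kappa)$ is $\mu_\kappa^+$ if $\sigma\le\operatorname{cf}\mu_\kappa<\kappa$, and is $\mu_\kappa$ otherwise.

The triple $(\mathfrak b_\kappa,\overline{\mathrm{cof}}(NS_\kappa),2^\kappa)$ satisfies these constraints in ZFC, so none can be weakened. The case $\operatorname{cf}\mu_\kappa\ge\beta_\kappa$ gives the Cummings–Shelah theorem at uncountable cardinals. The case $\mu_\kappa=\kappa^{+\omega}$ gives a single model in which
$$\overline{\mathrm{cof}}(NS_\kappa)=\kappa^{+\omega}<\kappa^{+\omega+1}=\mathrm{cof}(NS_\kappa)\quad\text{for every regular uncountable }\kappa .$$

Without GCH there are more possibilities. Let
$$\Sigma=\{\omega\}\cup\{\tau^+:\omega\le\tau<\kappa\}.$$
If $\sigma\le\kappa$ is an uncountable limit cardinal, then $\mathrm{cof}^{<\sigma}(NS_\kappa)$ is the minimum of the earlier values [MRS, §1]. So it suffices to consider $\sigma\in\Sigma$.

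Shelah's covering number $\mathrm{cov}(\delta,\beta,\sigma',\sigma)$ is the least size of a family $\mathcal K\subseteq[\delta]^{<\beta}$ such that every member of $[\delta]^{<\sigma'}$ is covered by fewer than $\sigma$ members of $\mathcal K$. Consider the following conditions on cardinals $\beta$ and $\delta_\sigma$.

* **(N1)** $\kappa<\beta=\operatorname{cf}\beta\le\delta_{\sigma'}\le\delta_\sigma$ whenever $\sigma\le\sigma'$.
* **(N2)** $\operatorname{cf}\delta_\sigma\notin[\sigma,\beta)$.
* **(N3)** $\delta_\sigma\le\mathrm{cov}(\delta_{\sigma'},\beta,\sigma',\sigma)$ whenever $\sigma<\sigma'$.

**Theorem B.** Let $\kappa^{<\kappa}=\kappa$, and let $\beta$, $\lambda$ and $\delta_\sigma$ $(\sigma\in\Sigma)$ be cardinals with $\delta_\omega<\beta^{+\beta}$. The following are equivalent.

1. Some $\kappa$-closed $\kappa^+$-cc poset forces $\mathfrak b_\kappa=\beta$, $2^\kappa=\lambda$, and $\mathrm{cof}^{<\sigma}(NS_\kappa)=\delta_\sigma$ for all $\sigma\in\Sigma$.
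2. (N1)–(N3) hold for $\sigma,\sigma'\in\Sigma$, and $\delta_\omega\le\lambda=\lambda^\kappa$.

In (1) one may also require $\mathrm{cov}(\mathcal M_\kappa)=\delta_\omega$.

I do not know whether the bound $\delta_\omega<\beta^{+\beta}$ can be removed. Here is a sample application.

**Corollary.** Let $2\le n<\omega$ and $\omega\le\alpha\le\gamma<\omega_1$. Relative to large cardinals, it is consistent with CH that
$$\mathfrak b_{\omega_1}=\aleph_n,\qquad \overline{\mathrm{cof}}(NS_{\omega_1})=\aleph_\alpha,\qquad \mathrm{cov}(\mathcal M_{\omega_1})=\mathrm{cof}(NS_{\omega_1})=\aleph_{\gamma+1}<\aleph_\alpha^{\aleph_0}.$$

Both theorems rest on one forcing result. A *$\kappa$-semilattice* is a partial order $L$ with no largest element in which

* every subset of size at most $\kappa$ has an upper bound, and
* every nonempty subset $B$ of size less than $\kappa$ has a least upper bound $\bigvee B$.

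Let $\mathfrak b(L)$ be the least size of an unbounded subset of $L$. Call $X\subseteq L$ *$\sigma$-generating* if every element of $L$ is below the join of fewer than $\sigma$ elements of $X$. Let $\mathfrak d^{<\sigma}(L)$ be the least size of a $\sigma$-generating set.

**Theorem C.** The invariants of the semilattices below are computed in the ground model.

1. *(Local.)* Let $\kappa^{<\kappa}=\kappa$ and let $L_\kappa$ be a $\kappa$-semilattice. Some $\kappa$-closed $\kappa^+$-cc poset forces
$$\mathfrak b_\kappa=\mathfrak b(L_\kappa)\quad\text{and}\quad \mathrm{cof}^{<\sigma}(NS_\kappa)=\mathfrak d^{<\sigma}(L_\kappa)\ \text{ for all infinite }\sigma\le\kappa, \tag{1}$$
together with $\mathrm{cov}(\mathcal M_\kappa)=\mathrm{cof}(NS_\kappa)$ and $2^\kappa=(|L_\kappa|^\kappa)^V$.
2. *(Global.)* Assume GCH, and let a class function assign a $\kappa$-semilattice $L_\kappa$ to each regular uncountable $\kappa$. In some cofinality-preserving class-generic extension satisfying ZFC, (1) holds for all such $\kappa$, and $2^\kappa=((\sup_{\rho\le\kappa}|L_\rho|)^\kappa)^V$.

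The forcing borrows several ideas. Iteration along a partial order is due to Hechler [H], and to [CS] at uncountable cardinals. The two-dimensional layout is that of matrix iterations [BS]. Promising that a supremum of generic functions will dominate a given function comes from [MRS, §6]. In the global case, letting later coordinates depend only on tails of earlier ones comes from [CS], where the idea is credited to Magidor and Shelah. The main new point is Lemma 3.3(b): promises can be attached to all joins of $L_\kappa$ while each $a\in L_\kappa$ still determines a complete subforcing.

We write $q\le p$ when $q$ is stronger. A poset is $\theta$-closed if decreasing sequences of length less than $\theta$ have lower bounds.

## 2. Semilattices

The quotient of $({}^\kappa\kappa,\le^*)$ by eventual equality is a $\kappa$-semilattice, whose joins are pointwise suprema. By [MRS, §1 and the start of §2],
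$$\mathrm{cof}^{<\sigma}(NS_\kappa)=\mathfrak d^{<\sigma}({}^\kappa\kappa,\le^*)\qquad(\omega\le\sigma\le\kappa). \tag{2}$$
For this semilattice, the next lemma is essentially in [MRS, §1].

**Lemma 2.1.** If $L$ is a $\kappa$-semilattice, then $\beta=\mathfrak b(L)$ and $\delta_\sigma=\mathfrak d^{<\sigma}(L)$ satisfy (N1)–(N3) for all infinite $\sigma,\sigma'\le\kappa$.

*Proof.* (N1) Clearly $\beta>\kappa$. If $\beta$ were singular, we could bound a set of size $\beta$ by bounding $\operatorname{cf}\beta$ smaller pieces and then their bounds. A generating set is unbounded, since $L$ has no largest element. Monotonicity in $\sigma$ is clear.

(N2) Suppose $\sigma\le\operatorname{cf}\delta_\sigma<\beta$. Write a $\sigma$-generating set of size $\delta_\sigma$ as an increasing union of smaller sets $X_k$, for $k<\operatorname{cf}\delta_\sigma$. Choose $a_k$ below no join of fewer than $\sigma$ elements of $X_k$. An upper bound of all the $a_k$ is below a join of fewer than $\sigma$ generators. These generators lie in a single $X_k$, a contradiction.

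(N3) Take a $\sigma'$-generating set $X$ of size $\delta_{\sigma'}$, and a family $\mathcal K\subseteq[X]^{<\beta}$ witnessing the covering number. Choose an upper bound for each member of $\mathcal K$. These bounds form a $\sigma$-generating set. ∎

For any cardinal $\lambda$, the product $L\times(\lambda+1)$ is a $\kappa$-semilattice with the same $\mathfrak b$ and $\mathfrak d^{<\sigma}$ as $L$, because $\lambda+1$ is a complete chain. We use this to adjust $2^\kappa$.

## 3. The forcing

We treat both parts of Theorem C together. In the local case let $R=\{\kappa\}$. In the global case let $R$ be the class of regular uncountable cardinals. In both cases $\kappa^{<\kappa}=\kappa$ for all $\kappa\in R$.

Put $R_0=R\cup\{0\}$ and $\beta_\kappa=\mathfrak b(L_\kappa)$. We take the $L_\kappa$ to be disjoint, and write $\infty$ for a formal element above all their members. In the local case $R_0\cap\kappa=\{0\}$, so the thresholds $\rho<\kappa$ used below are trivial.

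A family of ordinals $\langle\epsilon_k:k\in K\rangle$ is *thin* if
$$|\{k:\epsilon_k<\rho\}|<\rho\qquad\text{for every }\rho\in R.$$
Thinness is preserved by passing to subfamilies, by increasing values, and by taking the pointwise minimum of two thin families.

**Lemma 3.1.** If $\kappa\in R$ and $|K|<\kappa$, there is a thin family indexed by $K$ with values in $R_0\cap\kappa$.

*Proof.* If $|K|<\min R$, use the constant $0$. If $|K|\in R$, use the constant $|K|$. Otherwise we are in the global case and $\nu=|K|$ is singular. Partition $K$ into $\operatorname{cf}\nu$ pieces whose sizes are regular cardinals above $\operatorname{cf}\nu$, and let $\epsilon_k$ be the size of the piece containing $k$. If $\{k:\epsilon_k<\rho\}$ is nonempty, then $\rho>\operatorname{cf}\nu$, and this set is a union of at most $\operatorname{cf}\nu$ pieces of size less than $\rho$. ∎

### Conditions and order

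A *stage* is a pair $(\kappa,\eta)$ with $\kappa\in R$ and $\eta\le\beta_\kappa$. It is a *coordinate* if $\eta<\beta_\kappa$. We order stages lexicographically and define posets $\mathbb P_i$ by recursion on the stage $i$.

A condition $p\in\mathbb P_i$ is a function on a set of coordinates below $i$. For $j=(\kappa,\eta)\in\operatorname{dom}p$, its value is a tuple $p(j)=(\gamma^p_j,u^p_j,s^p_j,F^p_j)$ with the following components.

* The *height* $\gamma^p_j$ is an ordinal below $\kappa$.
* $u^p_j\in[L_\kappa]^{<\kappa}$, and the *stem* is a function $s^p_j:u^p_j\times\gamma^p_j\to\kappa$.
* $F^p_j$ is a set of fewer than $\kappa$ *promises* $(B,\dot g)$. Here $\emptyset\ne B\subseteq u^p_j$, and $\dot g$ is a canonical $\mathbb P_j^{\bigvee B}$-name for a member of ${}^\kappa\kappa$. If $\eta=0$, then $F^p_j=\emptyset$.

We also require that the heights $\langle\gamma^p_j:j\in\operatorname{dom}p\rangle$ form a thin family. A canonical name gives, for each $\alpha<\kappa$, a maximal antichain labelled by values of $\dot g(\alpha)$.

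There are three restriction operations. The third defines the posets $\mathbb P_j^{a}$ used above.

* $p{\restriction}j$ keeps the coordinates below $j$.
* For $\rho\in R_0$, $p^{[\rho]}$ keeps the coordinates of height at least $\rho$.
* For $i=(\kappa,\xi)$, $p\in\mathbb P_i$ and $a\in L_\kappa\cup\{\infty\}$, the condition $p^a$ has the same domain and heights as $p$. At each coordinate $(\kappa,\eta)$ it keeps only the $x\le a$ in $u$, their rows in the stem, and the promises with $\bigvee B\le a$. Coordinates belonging to smaller cardinals are unchanged. Let $\mathbb P_i^a$ be the suborder $\{p\in\mathbb P_i:p^a=p\}$.

Define $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and the following hold for every $j\in\operatorname{dom}p$.

* Each component of $q(j)$ includes the corresponding component of $p(j)$.
* Whenever $(B,\dot g)\in F^p_j$, $\gamma^p_j\le\alpha<\gamma^q_j$, and $\rho\in R_0$ with $\rho\le\alpha$, we have
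$$\big((q{\restriction}j)^{\bigvee B}\big)^{[\rho]}\ \Vdash_{\mathbb P_j^{\bigvee B}}\ \dot g(\alpha)<\sup_{x\in B}s^q_j(x,\alpha). \tag{$*$}$$

Clause $(*)$ is vacuous at a coordinate whose height does not change. In particular, every condition extends each of its restrictions.

The restrictions commute, and each preserves the order. For $p\mapsto p{\restriction}j$ this is immediate. For $p\mapsto p^a$, use $(q^a)^b=q^b$ when $b\le a$. For $p\mapsto p^{[\rho]}$, use $(q^{[\rho]})^{[\rho']}=q^{[\max(\rho,\rho')]}$ and the fact that only levels $\alpha\ge\rho$ need checking.

It follows that an instance of $(*)$ which holds for $q$ holds for every $r\le q$. Hence $\le$ is transitive.

If $q\in\mathbb P_j$ extends $p{\restriction}j$, then replacing $p{\restriction}j$ by $q$ gives a common extension of $p$ and $q$. So $\mathbb P_j$ is a complete suborder of $\mathbb P_i$ for $j<i$. Put
$$\mathbb P_{\le\kappa}=\mathbb P_{(\kappa,\beta_\kappa)},\qquad \mathbb P=\bigcup_i\mathbb P_i.$$

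For an ordinal $\epsilon$, write $q\le_\epsilon p$ if $q\le p$ and every coordinate that is new or changed in $q$ has height at least $\epsilon$ in $q$. This relation is transitive, and $\le_0$ is $\le$.

For $\rho\in R_0$, call $p$ *$\rho$-separated* if every $(\kappa,\eta)\in\operatorname{dom}p$ with $\kappa>\rho$ has height at least $\rho$.

**Lemma 3.2.**

(a) Each $\mathbb P^a_{(\kappa,\xi)}$ is $\kappa^+$-cc.

(b) *(Fusion.)* Let $\langle p_k:k<\zeta\rangle$ be a decreasing sequence of limit length, with coordinatewise unions taken at limit steps. Suppose $p_{k+1}\le_{\epsilon_k}p_k$, where $\langle\epsilon_k\rangle$ is thin. Then the coordinatewise union is a condition extending every $p_k$. It is $\le_\epsilon p_0$ if all $\epsilon_k\ge\epsilon$.

(c) $\mathbb P$ is $(\min R)$-closed.

(d) Let $\rho\in R\cap\kappa$. The $\rho$-separated conditions of $\mathbb P^a_{(\kappa,\xi)}$ form a poset isomorphic to the product of $\mathbb P_{\le\rho}$ and the $\rho^+$-closed poset $\{t\in\mathbb P^a_{(\kappa,\xi)}:t=t^{[\rho]}\}$. The same holds for $\mathbb P$.

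*Proof.* (a) By thinness, a condition has fewer than $\kappa$ coordinates. Its heights and stems together form a function of size less than $\kappa$ with values in $\kappa$. Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma shows that among any $\kappa^+$ conditions there are two for which these functions agree on their common domain. Their coordinatewise union is a condition. It extends both, since no height changes.

(b) Let $q$ be the union. A coordinate $(\kappa,\eta)$ can change at step $k$ only if $\epsilon_k<\kappa$. So it changes fewer than $\kappa$ times, and $q(\kappa,\eta)$ has the required form.

Let $\rho\in R$. A coordinate of height less than $\rho$ in $q$ either lies in $\operatorname{dom}p_0$ or was introduced at a step with $\epsilon_k<\rho$. There are fewer than $\rho$ such steps. Each of them, like $p_0$, contributes fewer than $\rho$ coordinates of height less than $\rho$. So the heights of $q$ are thin.

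We check $q\le p_k$ by induction on coordinates $j$, for all $k$ at once. Given a promise of $p_k$ at $j$ and $\alpha\in[\gamma_j^{p_k},\gamma^q_j)$, choose $l\ge k$ with $\alpha<\gamma_j^{p_l}$. Then $(*)$ holds for $p_l$. It holds for $q$ because $q{\restriction}j\le p_l{\restriction}j$. The last assertion is immediate.

(c) The union of a decreasing sequence of length less than $\min R$ is a condition. It is a lower bound by the preceding paragraph.

(d) A $\rho$-separated $p$ is the disjoint union of $p{\restriction}(\rho,\beta_\rho)$ and $p^{[\rho]}$, and every pair from the two factors arises in this way. Both restrictions preserve the order. Conversely, suppose both parts of $q$ extend the corresponding parts of $p$. Then $q\le p$, because an instance of $(*)$ for $q^{[\rho]}$ gives the same instance for $q$.

In the second factor all heights are at least $\rho$. So the union of a decreasing sequence of at most $\rho$ conditions is a condition, and hence a lower bound. ∎

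**Lemma 3.3.** Let $i=(\kappa,\xi)$ be a stage, $c\in L_\kappa\cup\{\infty\}$, $p\in\mathbb P_i^c$, and $\rho\in R_0\cap\kappa$.

(a) There is a $\rho$-separated $r\le_\rho p$ in $\mathbb P^c_i$.

(b) If $a\le c$, $q\in\mathbb P^a_i$ and $q\le_\rho p^a$, then there is $r\in\mathbb P_i^c$ with $r\le q$ and $r\le_\rho p$.

(c) Let $\gamma<\kappa$. Let $F$ be a set of fewer than $\kappa$ pairs $(B,\dot g)$, where $\emptyset\neq B\in[L_\kappa]^{<\kappa}$, $\bigvee B\le c$, and $\dot g$ is a $\mathbb P_i^{\bigvee B}$-name for a member of ${}^\kappa\kappa$. Then there are $r\le_\rho p$ in $\mathbb P^c_i$ and $\varepsilon<\kappa$ such that
$$(r^{\bigvee B})^{[\rho']}\Vdash_{\mathbb P_i^{\bigvee B}}\dot g(\alpha)<\varepsilon$$
whenever $(B,\dot g)\in F$, $\rho'\in R_0$ and $\rho'\le\alpha<\gamma$.

*Proof.* We use induction on $i$, for all values of the other parameters. Parts (a) and (b) use (c) at earlier stages. Part (c) uses (a) and (b) at stage $i$.

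**(a)** Assume $\rho>0$. Fewer than $\rho$ coordinates of $p$ violate $\rho$-separation. We repair them one at a time, taking unions at limit steps by fusion.

Let $r$ be the current condition, and let $j=(\kappa',\eta)$ be a violating coordinate, so that $\kappa'>\rho$. Apply (c) at stage $j$ to $r{\restriction}j$, with $F=F^r_j$ and $\gamma=\rho$. If $\kappa'<\kappa$, use $\infty$ in place of $c$. Then raise the height at $j$ to $\rho$, giving every new entry of the stem the value $\varepsilon$. The result is a $\le_\rho$-extension of $r$, so it has no new violating coordinates.

**(b)** Let $K$ be the set of coordinates of $p$ of the form $(\kappa,\eta)$. Then $|K|<\kappa$ and $K\subseteq\operatorname{dom}q$. By Lemma 3.1, choose a thin family $\langle\rho_j:j\in K\rangle$ in $R_0\cap\kappa$ with all $\rho_j\ge\rho$.

Starting from $q$, we build a decreasing sequence in $\mathbb P^c_i$, treating the $j\in K$ in increasing order. On reaching $j$, the current condition $r$ will satisfy $r{\restriction}j\le p{\restriction}j$ and will agree with $q$ from $j$ on. This holds at the start because $p$ and $p^a$ agree below $\min K$.

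First apply (c) at stage $j$, with $F=F^p_j$ and $\gamma=\gamma^q_j$. This replaces $r{\restriction}j$ by a $\le_{\rho_j}$-extension and provides a bound $\varepsilon$. Then replace $r(j)$ by
$$(\gamma^q_j,\ u^p_j\cup u^q_j,\ s,\ F^p_j\cup F^q_j).$$
Here $s$ extends $s^p_j\cup s^q_j$ and has value $\varepsilon$ at all remaining entries. The two stems are compatible because $q\le p^a$ and every element of $u^q_j$ is below $a$. The remaining entries are exactly the pairs $(x,\alpha)$ with
$$x\in u^p_j,\qquad x\not\le a,\qquad \gamma^p_j\le\alpha<\gamma^q_j. \tag{3}$$

We check $(*)$ for $(B,\dot g)\in F^p_j$ and $\gamma^p_j\le\alpha<\gamma^q_j$.

* If $\bigvee B\le a$, the promise belongs to $p^a$. Then $(*)$ holds for $q$, and so for the new condition.
* If $\bigvee B\not\le a$, then some $x\in B$ is not below $a$, since $\bigvee B$ is the least upper bound of $B$. Thus $s(x,\alpha)=\varepsilon$, and $(*)$ follows from the choice of $\varepsilon$.

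So the new condition extends $p$ up to and including $j$.

This step is a $\le_{\epsilon_j}$-extension, where $\epsilon_j=\min(\rho_j,\gamma^q_j)$. These ordinals form a thin family. Fusion therefore carries the construction through limit steps and yields a final $r\le p,q$.

Suppose a coordinate $j$ has height less than $\rho$ in $r$. No application of (c) changed or introduced it. So $j\in\operatorname{dom}q$ and $\gamma^q_j<\rho$, whence $q(j)=p^a(j)$. The construction then gives $r(j)=p(j)$. Thus $r\le_\rho p$.

**(c)** First fix a single $(B,\dot g)\in F$ and $\alpha<\kappa$, and let $b=\bigvee B$. We claim that for every $p'\in\mathbb P^c_i$ and $\pi\in R_0\cap\kappa$ there is $r\le_\pi p'$ in $\mathbb P^c_i$ such that $(r^b)^{[\pi]}$ forces $\dot g(\alpha)$ to be below some fixed ordinal less than $\kappa$.

By (b), it suffices to find $q\le_\pi(p')^b$ in $\mathbb P^b_i$ such that $q^{[\pi]}$ forces such a bound. If $\pi=0$, let $q$ decide $\dot g(\alpha)$.

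If $\pi>0$, use (a) to take a $\pi$-separated $q_0\le_\pi(p')^b$ in $\mathbb P^b_i$. By (a) and Lemma 3.2, the $\pi$-separated conditions are dense in $\mathbb P^b_i$, and they form the product of a $\pi^+$-cc poset and a $\pi^+$-closed poset. Write $q_0=(e_0,t_0)$ in this product.

As in the proof of Easton's lemma, there are $t\le t_0$ and a maximal antichain $E$ of the first factor such that $(e,t)$ decides $\dot g(\alpha)$ for every $e\in E$. Indeed, build $E$ one element at a time while decreasing the second coordinate; the chain condition stops the process before step $\pi^+$. Since $|E|\le\pi<\kappa$, the condition $t$ alone forces a bound on $\dot g(\alpha)$. Take $q=(e_0,t)$. This proves the claim.

There are fewer than $\kappa$ tasks $k=(B,\dot g,\alpha,\rho')$ in the statement. By Lemma 3.1, choose a thin family $\langle\pi_k\rangle$ in $R_0\cap\kappa$ with $\pi_k\ge\max(\rho,\rho')$. Apply the claim to the tasks in turn, with $\pi=\pi_k$, using fusion at limit steps. Let $r$ be the final condition and let $\varepsilon<\kappa$ exceed all the bounds obtained. Since $(r^b)^{[\rho']}\le(r^b)^{[\pi_k]}$, these $r$ and $\varepsilon$ are as required. ∎

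## 4. Proof of Theorem C

Let $G$ be $\mathbb P$-generic.

### Preservation

In the local case, $\mathbb P$ is $\kappa$-closed and $\kappa^+$-cc.

In the global case, $\mathbb P$ is $\omega_1$-closed. By Lemmas 3.2(d) and 3.3(a), for each $\rho\in R$ it has a dense subclass that is the product of the $\rho^+$-cc set forcing $\mathbb P_{\le\rho}$ and a $\rho^+$-closed class forcing. This is the factorization used in Easton's theorem [J, Chapter 15]. It implies that $V[G]\models\mathrm{ZFC}$ and that every $\rho$-sequence of elements of $V$ lies in $V[G\cap\mathbb P_{\le\rho}]$.

In both cases we obtain the following.

* **(F1)** Cofinalities and cardinals are preserved.
* **(F2)** Every set $X\subseteq V$ in $V[G]$ is contained in a set in $V$ of the same cardinality.
* **(F3)** For $\kappa\in R$, every member of ${}^\kappa\kappa$ lies in $V[G\cap\mathbb P_{\le\kappa}]$. Every sequence of elements of $V$ of length less than $\kappa$ lies in $V[G\cap\mathbb P_{(\kappa,0)}]$.

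Only sets and sequences of singular size $\nu$ in the global case need comment. Split such an object into $\operatorname{cf}\nu$ pieces of regular size. Apply the regular case first to the pieces, and then to the set of their covers or to the sequence of their names.

### The generic functions

Fix $\kappa\in R$, and write $L=L_\kappa$ and $\beta=\beta_\kappa$. The map $p\mapsto p^a$ preserves the order and fixes $\mathbb P^a_{(\kappa,\eta)}$. Together with Lemma 3.3(b) for $\rho=0$, this shows that $\mathbb P^a_{(\kappa,\eta)}$ is a complete suborder of $\mathbb P$. Put
$$W^a_\eta=V[G\cap\mathbb P^a_{(\kappa,\eta)}],\qquad W^a=W^a_\beta .$$
These models increase with $a$ and $\eta$.

We can extend any condition by adding a coordinate of height $0$, by adding fewer than $\kappa$ elements to a set $u$ with zero rows, or by adding a promise at a coordinate with $\eta>0$. By Lemma 3.3(c), we can also raise the height at $(\kappa,\eta)$ to any larger ordinal below $\kappa$. Hence, for $\eta<\beta$ and $x\in L$,
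$$f_{\eta,x}=\bigcup\{s^p_{(\kappa,\eta)}(x,\cdot):p\in G,\ (\kappa,\eta)\in\operatorname{dom}p,\ x\in u^p_{(\kappa,\eta)}\}$$
belongs to ${}^\kappa\kappa$. Write $c_x=f_{0,x}$, and note that $c_x\in W^x$.

**Lemma 4.1.**

(a) Every $g\in{}^\kappa\kappa$ lies in $W^a_\eta$ for some $a\in L$ and $0<\eta<\beta$.

(b) If $0<\eta<\beta$, $\emptyset\ne B\in([L]^{<\kappa})^V$ and $g\in{}^\kappa\kappa\cap W_\eta^{\bigvee B}$, then $g<^*\sup_{x\in B}f_{\eta,x}$.

(c) If $a,b\in L$ and $b\not\le a$, then $c_b$ is generic over $W^a$ for $({}^{<\kappa}\kappa)^V$. In particular, no function in $W^a$ eventually dominates $c_b$.

*Proof.* (a) By (F3) and the chain condition, $g$ has a canonical $\mathbb P_{\le\kappa}$-name using at most $\kappa$ conditions. Since $\beta=\mathfrak b(L)>\kappa$ is regular, all these conditions lie in one $\mathbb P^a_{(\kappa,\eta)}$ with $a\in L$ and $0<\eta<\beta$.

(b) Let $\dot g$ be a canonical $\mathbb P_{(\kappa,\eta)}^{\bigvee B}$-name for $g$. By density, some $p\in G$ contains the promise $(B,\dot g)$ at $j=(\kappa,\eta)$. For $\alpha\ge\gamma^p_j$, choose $q\le p$ in $G$ with $\gamma^q_j>\alpha$ and apply $(*)$.

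(c) Let $j=(\kappa,0)$, and let $\dot D$ be a $\mathbb P^a_{(\kappa,\beta)}$-name for a dense subset of $({}^{<\kappa}\kappa)^V$. Let $p\in\mathbb P_{\le\kappa}$; we may assume $b\in u^p_j$. Choose $q\le p^a$ in $\mathbb P^a_{(\kappa,\beta)}$ and $t\supseteq s^p_j(b,\cdot)$ such that $q\Vdash t\in\dot D$ and $\gamma^q_j\ge\operatorname{dom}t$.

Amalgamate $p$ and $q$ as in Lemma 3.3(b). There are no promises at $j$, so the entries (3) at $j$ may be filled in arbitrarily. Since $b\not\le a$, we can make row $b$ extend $t$. The resulting extension of $p$ forces $t\subseteq c_b$ and $t\in\dot D$. ∎

### Computing the invariants

We use (2) throughout.

*The bounding number.* By Lemma 4.1(a) and (F2), any set of fewer than $\beta$ functions is contained in one $W^a_\eta$ with $a\in L$ and $0<\eta<\beta$. By Lemma 4.1(b), $f_{\eta,a}$ eventually dominates all of them. If $Y\in V$ is an unbounded subset of $L$ of size $\beta$, then $\{c_b:b\in Y\}$ is unbounded by Lemma 4.1(a) and (c). Hence $\mathfrak b_\kappa=\beta$.

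*The upper bound in (1).* In $V$, let $X\subseteq L$ be $\sigma$-generating and of least size. Then $|X|\ge\beta$. Given $g\in{}^\kappa\kappa$, choose $a,\eta$ as in Lemma 4.1(a), and $B\in([X]^{<\sigma})^V$ with $a\le\bigvee B$. Then $g<^*\sup_{x\in B}f_{\eta,x}$. So $\{f_{\eta,x}:\eta<\beta,\ x\in X\}$ is $\sigma$-generating, and it has size at most $|X|$.

*The lower bound in (1).* Let $\mathcal F\subseteq{}^\kappa\kappa$ have size less than $\mathfrak d^{<\sigma}(L)$. For $g\in\mathcal F$, choose $a_g\in L$ with $g\in W^{a_g}$. By (F2), all the $a_g$ lie in a set $X\subseteq L$ in $V$ of size less than $\mathfrak d^{<\sigma}(L)$. In $V$, choose $b\in L$ below no join of fewer than $\sigma$ elements of $X$.

Let $\mathcal F'\subseteq\mathcal F$ with $0<|\mathcal F'|<\sigma$. By (F2), some $B\in([X]^{<\sigma})^V$ contains $a_g$ for every $g\in\mathcal F'$. Let $a=\bigvee B$. Each member of $\mathcal F'$ lies in $W^a$. Applying (F3) to a sequence of names for them gives $\sup\mathcal F'\in W^a$. Since $b\not\le a$, we get $c_b\not\le^*\sup\mathcal F'$. So $\mathcal F$ is not $\sigma$-generating.

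*The value of $2^\kappa$.* Let $\nu=\sup\{|L_\rho|:\rho\in R,\ \rho\le\kappa\}$ and $\lambda=(\nu^\kappa)^V$. Counting canonical names by induction on stages gives $|\mathbb P_{\le\kappa}|\le\lambda$. Hence $2^\kappa\le\lambda$ in $V[G]$.

The $c_x$ are pairwise distinct by Lemma 4.1(c), and the same holds at every $\rho\in R$. So $2^\kappa\ge\nu$, and therefore $2^\kappa\ge\nu^\kappa\ge\lambda$.

*Category in the local case.* Consider fewer than $\mathfrak d^{<\omega}(L)$ dense open subsets of ${}^\kappa\kappa$. Each is coded by a dense subset of ${}^{<\kappa}\kappa$, and each code lies in some $W^a$ with $a\in L$. By (F2), some $b\in L$ is below none of these $a$. Then $c_b$ lies in all the open sets. Thus $\mathrm{cov}(\mathcal M_\kappa)\ge\mathfrak d^{<\omega}(L)=\mathfrak d_\kappa$, and equality follows. ∎

## 5. Proof of Theorem A

Fix $\kappa$ and omit it from subscripts. Let $L=[\mu]^{<\beta}$, ordered by inclusion. This is a $\kappa$-semilattice with $\mathfrak b(L)=\beta$. A generating set has union $\mu$, so $\mathfrak d^{<\sigma}(L)\ge\mu$ for all $\sigma$.

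If $\operatorname{cf}\mu\ge\beta$, then GCH gives $|L|=\mu$. So $\mathfrak d^{<\sigma}(L)=\mu$ for all $\sigma$.

Otherwise $\operatorname{cf}\mu<\kappa$, and $|L|=\mu^+\le\lambda$. If $\sigma\le\operatorname{cf}\mu$, then (N2) excludes the value $\mu$, so $\mathfrak d^{<\sigma}(L)=\mu^+$. If $\sigma>\operatorname{cf}\mu$, the members of $L$ that are bounded in $\mu$ form a $\sigma$-generating set of size $\mu$.

Now apply Theorem C(2) to $L_\kappa=[\mu_\kappa]^{<\beta_\kappa}\times(\lambda_\kappa+1)$. We have $|L_\kappa|=\lambda_\kappa=\lambda_\kappa^\kappa$, and these cardinals are nondecreasing. Hence $2^\kappa=\lambda_\kappa$ in the extension. ∎

## 6. Proof of Theorem B

Suppose statement (1) of Theorem B holds. By (2) of Section 2 and Lemma 2.1, (N1)–(N3) hold in the extension. Cofinalities are preserved. No sequences of length less than $\kappa$ are added, so the covering numbers in (N3) do not increase. Hence (N1)–(N3) hold in $V$. Finally, $\delta_\omega\le\lambda=\lambda^\kappa$ holds in the extension, and therefore in $V$.

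For the converse we prove the following in ZFC.

**Proposition 6.1.** Suppose (N1)–(N3) hold on $\Sigma$ and $\delta_\omega<\beta^{+\beta}$. Then there is a set $\mathfrak a\subseteq[\beta,\delta_\omega]$ of regular cardinals such that $|\mathfrak a|<\kappa$, $\min\mathfrak a=\beta$, and $\mathfrak d^{<\sigma}(\prod\mathfrak a)=\delta_\sigma$ for every $\sigma\in\Sigma$.

Here $\prod\mathfrak a$ is ordered pointwise. It is a $\kappa$-semilattice with bounding number $\beta$ and size at most $\delta_\omega^\kappa\le\lambda$. So Theorem C(1), applied to $\prod\mathfrak a\times(\lambda+1)$, completes the proof of Theorem B.

### Facts from pcf theory

Let $A$ be the set of regular cardinals in $[\beta,\delta_\omega]$. Then $|A|<\beta=\min A$. Every limit cardinal in $(\beta,\delta_\omega]$ has cofinality less than $\beta$.

For $\mathfrak a\subseteq A$, let $\operatorname{pcf}_\sigma(\mathfrak a)$ be the set of true cofinalities $\operatorname{tcf}(\prod\mathfrak a/J)$, where $J$ is a proper ideal on $\mathfrak a$ closed under unions of fewer than $\sigma$ sets. This set increases with $\mathfrak a$. We have
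$$\theta\in\operatorname{pcf}_\sigma(\mathfrak a)\ \Longrightarrow\ \theta\le\mathfrak d^{<\sigma}\big(\textstyle\prod\mathfrak a\big). \tag{4}$$
Indeed, fewer than $\theta$ functions have a common bound modulo $J$. It also bounds, modulo $J$, every supremum of fewer than $\sigma$ of them.

We use four theorems of Shelah [Sh]. Proofs can be found in [AM, §§2–5].

**(P1) Generators.** There are sets $\mathfrak g_\theta\subseteq A$, for $\theta\in A$, with the following properties.

* $\theta\in\mathfrak g_\theta$, and $\operatorname{cf}(\prod\mathfrak g_\theta)=\max\operatorname{pcf}\mathfrak g_\theta=\theta$.
* $\prod A$ is $\theta$-directed modulo the ideal generated by $\{\mathfrak g_\nu:\nu\in A\cap\theta\}$.
* If $\mathfrak a\subseteq A$ and $\operatorname{tcf}(\prod\mathfrak a/J)=\theta$, then $\mathfrak a\setminus\mathfrak g_\theta\in J$.

Here $\theta$-directed means that sets of size less than $\theta$ are bounded. We have used that $\operatorname{pcf}(A)\cap\theta=A\cap\theta$.

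**(P2) Exact upper bounds.** Let $J$ be a proper ideal on $\mathfrak c\subseteq A$ containing the finite sets. Let $\theta>\sup\mathfrak c$ be regular, and suppose $\prod\mathfrak c/J$ is $\theta$-directed. Then there is $h:\mathfrak c\to A$ with $h(\nu)\le\nu$ such that $\prod h[\mathfrak c]$ has true cofinality $\theta$ modulo $\{X:h^{-1}[X]\in J\}$.

**(P3) Scales.** Every singular cardinal $\delta$ has a cofinal set $\mathfrak c$ of regular cardinals, of order type $\operatorname{cf}\delta$, such that $\prod\mathfrak c$ has true cofinality $\delta^+$ modulo bounded sets.

**(P4) Characteristic functions.** Fix a large regular $\chi$. Call $M\prec(H(\chi),\in,<^*)$ *$\beta$-presentable* if $|M|=\beta$, $\beta+1\subseteq M$, and $M$ is the union of a continuous elementary chain $\langle M_k:k<\beta\rangle$ with $M_k\in M_{k+1}$. Write $\mathrm{Ch}_M(\nu)=\sup(M\cap\nu)$. For nonempty $\mathfrak u\subseteq A\setminus\{\beta\}$, there are at most $\max\operatorname{pcf}\mathfrak u$ functions $\mathrm{Ch}_M{\restriction}\mathfrak u$, as $M$ ranges over the $\beta$-presentable models with $\mathfrak u\in M$.

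The next two lemmas are versions of Shelah's results on covering numbers and on the transitivity of pcf. We prove the exact forms we need.

**Lemma 6.2.** Let $\sigma\le\tau<\kappa$ with $\sigma$ regular, and let $\beta\le\delta<\theta\in A$. If $\theta\le\mathrm{cov}(\delta,\beta,\tau^+,\sigma)$, then $\theta\in\operatorname{pcf}_\sigma(\mathfrak c)$ for some $\mathfrak c\subseteq A\cap[\beta,\delta]$ with $|\mathfrak c|\le\tau$.

*Proof.* It suffices to find $\mathfrak c\subseteq A\cap[\beta,\delta]$ of size at most $\tau$ that is not covered by fewer than $\sigma$ of the sets $\mathfrak g_\nu$ with $\nu<\theta$. These sets then generate a proper $\sigma$-complete ideal on $\mathfrak c$ containing the finite sets, and (P1) and (P2) give the conclusion.

Suppose there is no such $\mathfrak c$. For $\gamma<\delta_\omega$, fix a bijection $e_\gamma:|\gamma|\to\gamma$. If $\operatorname{cf}\gamma=\beta$, fix a club $C_\gamma\subseteq\gamma$ of order type $\beta$. Otherwise let $C_\gamma=\emptyset$.

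Let $U$ consist of the finite unions of sets $\mathfrak g_\nu\setminus\{\beta\}$ with $\nu<\theta$. For $\mathfrak u\in U$ and $f=\mathrm{Ch}_M{\restriction}\mathfrak u$ as in (P4), allowing the empty function, let $K_f$ be the closure of
$$\beta\cup\bigcup_{\nu\in\mathfrak u}C_{f(\nu)}$$
under the partial operation $(\gamma,\xi)\mapsto e_\gamma(\xi)$. Enumerate each $K_f$ in order type $\beta$. Let $\mathcal K$ consist of the intersections with $\delta$ of all proper initial segments of these enumerations. Since $|U|<\beta<\theta$ and $\theta$ is regular, (P4) gives $|\mathcal K|<\theta$. We show that $\mathcal K$ witnesses $\mathrm{cov}(\delta,\beta,\tau^+,\sigma)<\theta$, a contradiction.

Let $x\in[\delta]^{\le\tau}$. Take a $\beta$-presentable $M$ that includes $x\cup A\cup U$ and contains the sequence $\langle e_\gamma\rangle$. Put $f=\mathrm{Ch}_M$. For $\nu\in A\setminus\{\beta\}$, the ordinals $\sup(M_k\cap\nu)$ for large $k$ lie in $M$ and form a club in $f(\nu)$ of order type $\beta$. Hence $M\cap C_{f(\nu)}$ is cofinal in $f(\nu)$.

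By induction on $\alpha\in M\cap\delta$, we find a finite $w_\alpha\subseteq A\cap(\beta,\delta]$ such that
$$\alpha\in K_{f\restriction\mathfrak u}\quad\text{whenever } w_\alpha\subseteq\mathfrak u\in U .$$
For $\alpha<\beta$, take $w_\alpha=\emptyset$. Otherwise let $\nu=|\alpha|^+$, and choose $\gamma\in M\cap C_{f(\nu)}$ above $\alpha$. Then $\xi=e_\gamma^{-1}(\alpha)$ lies in $M$, and $\xi<|\gamma|=|\alpha|\le\alpha$. Take $w_\alpha=w_\xi\cup\{\nu\}$.

The set $\bigcup_{\alpha\in x}w_\alpha$ has size at most $\tau$, so it is covered by fewer than $\sigma$ generators $\mathfrak g_\nu$ with $\nu<\theta$. These generators have fewer than $\sigma$ finite unions, and each $w_\alpha$ with $\alpha\in x$ is contained in one of those unions. So $x$ is covered by fewer than $\sigma$ of the sets $K_{f\restriction\mathfrak u}$. Since $|x|<\beta$, it is covered by fewer than $\sigma$ members of $\mathcal K$. ∎

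**Lemma 6.3.** Let $\mathfrak c\subseteq A$ and $\operatorname{tcf}(\prod\mathfrak c/J)=\theta\in A$. For $\nu\in\mathfrak c$, let $\mathfrak a_\nu\subseteq A$ and $\nu\in\operatorname{pcf}_\sigma(\mathfrak a_\nu)$. Put $\mathfrak e=\mathfrak g_\theta\cap\bigcup_{\nu\in\mathfrak c}\mathfrak a_\nu$.

(a) For $J$-almost all $\nu\in\mathfrak c$, we have $\nu\in\operatorname{pcf}_\sigma(\mathfrak e)$.

(b) If $J$ is $\sigma$-complete, then $\theta\in\operatorname{pcf}_\sigma(\mathfrak e)$.

*Proof.* Choose $\sigma$-complete ideals $J_\nu$ on $\mathfrak a_\nu$ with scales $\langle t^\nu_\zeta:\zeta<\nu\rangle$, and a scale $\langle t_\xi:\xi<\theta\rangle$ modulo $J$. On $\mathfrak a=\bigcup_\nu\mathfrak a_\nu$, define the proper ideal
$$J^*=\{X:\{\nu:X\cap\mathfrak a_\nu\notin J_\nu\}\in J\}.$$
For $\xi<\theta$ and $\mu\in\mathfrak a$, put
$$h_\xi(\mu)=\sup\{t^\nu_{t_\xi(\nu)}(\mu):\nu\in\mathfrak c,\ \mu\in\mathfrak a_\nu\}.$$
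Then $h_\xi\in\prod\mathfrak a$, since $|\mathfrak c|<\beta$.

Given $f\in\prod\mathfrak a$, choose $t\in\prod\mathfrak c$ with $f{\restriction}\mathfrak a_\nu<_{J_\nu}t^\nu_{t(\nu)}$ for each $\nu$. For all large $\xi$ we have $t<_Jt_\xi$, and so $f<_{J^*}h_\xi$. Hence a subsequence of the $h_\xi$ is a scale of length $\theta$ modulo $J^*$.

By (P1), $\mathfrak a\setminus\mathfrak g_\theta\in J^*$. This says that $\mathfrak a_\nu\setminus\mathfrak e\in J_\nu$ for $J$-almost all $\nu$, which gives (a). If $J$ is $\sigma$-complete, so is $J^*$, and its restriction to $\mathfrak e$ gives (b). ∎

### Proof of Proposition 6.1

Call $\mathfrak a\subseteq A$ *small* if $|\mathfrak a|<\kappa$ and, for every $\sigma\in\Sigma$, the set $\mathfrak a$ is covered by fewer than $\sigma$ generators $\mathfrak g_\theta$ with $\theta\le\delta_\sigma$. Finite unions of small sets are small.

If $\mathfrak a$ is small and nonempty, then
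$$\mathfrak d^{<\sigma}\big(\textstyle\prod\mathfrak a\big)\le\delta_\sigma\qquad(\sigma\in\Sigma). \tag{5}$$
To see this, take for each generator $\mathfrak g_\theta$ in the cover a cofinal subset of $\prod(\mathfrak a\cap\mathfrak g_\theta)$ of size at most $\theta$, and extend its members by zero. The union of these sets is $\sigma$-generating.

We build small sets by the following rule.

> **(S)** Let $\sigma'\in\Sigma$ and $\theta\in A$, with $\theta\le\delta_\sigma$ for all $\sigma\in\Sigma\cap\sigma'$. Then the intersection of $\mathfrak g_\theta$ with a union of fewer than $\sigma'$ small sets is small.

For $\sigma<\sigma'$, the single generator $\mathfrak g_\theta$ is a suitable cover. For $\sigma\ge\sigma'$, combine the covers of the small sets and use the regularity of $\sigma$.

**Claim.** For each $\theta\in A$ there is a small $\mathfrak a_\theta$ such that $\theta\in\operatorname{pcf}_\sigma(\mathfrak a_\theta)$ for every $\sigma\in\Sigma$ with $\theta\le\delta_\sigma$.

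We use induction on $\theta$. If $\theta\le\delta_\sigma$ for all $\sigma\in\Sigma$, take $\mathfrak a_\theta=\{\theta\}$.

Otherwise let $\sigma'\in\Sigma$ be least with $\delta_{\sigma'}<\theta$. Since $\theta\le\delta_\omega$, we have $\sigma'=\tau^+$ for some infinite $\tau<\kappa$. For each $\sigma\in\Sigma\cap\sigma'$, (N3) gives
$$\theta\le\delta_\sigma\le\mathrm{cov}(\delta_{\sigma'},\beta,\tau^+,\sigma).$$
By Lemma 6.2, there is $\mathfrak c_\sigma\subseteq A\cap[\beta,\delta_{\sigma'}]$ of size at most $\tau$ with $\theta\in\operatorname{pcf}_\sigma(\mathfrak c_\sigma)$. The union $\mathfrak c$ of these sets has size at most $\tau$. Put
$$\mathfrak a_\theta=\mathfrak g_\theta\cap\bigcup_{\nu\in\mathfrak c}\mathfrak a_\nu .$$
This set is small by (S). For $\sigma<\sigma'$ and $\nu\in\mathfrak c_\sigma$ we have $\nu\le\delta_\sigma$, so $\nu\in\operatorname{pcf}_\sigma(\mathfrak a_\nu)$ by induction. Lemma 6.3(b) gives $\theta\in\operatorname{pcf}_\sigma(\mathfrak a_\theta)$. This proves the claim.

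The sequence $\langle\delta_\sigma\rangle$ is nonincreasing, so it takes finitely many values. For each value $\delta$ we find a small $\mathfrak e_\delta$ such that
$$\sup\operatorname{pcf}_\sigma(\mathfrak e_\delta)\ge\delta\quad\text{whenever }\delta_\sigma=\delta. \tag{6}$$
If $\delta$ is regular, take $\mathfrak e_\delta=\mathfrak a_\delta$.

If $\delta$ is singular, let $\sigma'$ be least with $\delta_{\sigma'}=\delta$. Since $\operatorname{cf}\delta<\beta$, (N2) gives $\operatorname{cf}\delta<\sigma'$. In particular $\sigma'>\omega$. We have $\delta^+\le\delta_\sigma$ for all $\sigma<\sigma'$, so $\delta^+\in A$. Take $\mathfrak c$ as in (P3), removing an initial segment so that $\mathfrak c\subseteq A$. Put
$$\mathfrak e_\delta=\mathfrak g_{\delta^+}\cap\bigcup_{\nu\in\mathfrak c}\mathfrak a_\nu .$$
This set is small by (S). If $\delta_\sigma=\delta$, the claim and Lemma 6.3(a) give $\nu\in\operatorname{pcf}_\sigma(\mathfrak e_\delta)$ for all large $\nu\in\mathfrak c$. So (6) holds.

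Finally, let $\mathfrak a=\{\beta\}\cup\bigcup_\delta\mathfrak e_\delta$. It is a finite union of small sets, so it is small. By (4), (5) and (6),
$$\delta_\sigma\le\sup\operatorname{pcf}_\sigma(\mathfrak a)\le\mathfrak d^{<\sigma}\big(\textstyle\prod\mathfrak a\big)\le\delta_\sigma\qquad(\sigma\in\Sigma).$$
This proves Proposition 6.1 and Theorem B. ∎

The proposition does not use $\kappa^{<\kappa}=\kappa$. Applying its proof to the actual invariants gives a ZFC representation: if $\mathrm{cof}(NS_\kappa)<\mathfrak b_\kappa^{+\mathfrak b_\kappa}$, then a single set $\mathfrak a$ of fewer than $\kappa$ regular cardinals satisfies $\min\mathfrak a=\mathfrak b_\kappa$ and $\mathrm{cof}^{<\sigma}(NS_\kappa)=\sup\operatorname{pcf}_\sigma(\mathfrak a)$ for all $\sigma\in\Sigma$.

### Proof of the Corollary

By Gitik and Magidor [GM], it is consistent relative to large cardinals that GCH holds below $\aleph_\omega$ and $\aleph_\omega^{\aleph_0}=2^{\aleph_\omega}=\aleph_{\gamma+2}$. Work in such a model, and put
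$$\kappa=\omega_1,\quad \beta=\aleph_n,\quad \delta_{\omega_1}=\aleph_\alpha,\quad \delta_\omega=\aleph_{\gamma+1},\quad \lambda=\aleph_{\gamma+2}.$$
Then (N1) and (N2) hold, $\lambda^{\omega_1}=\lambda$, and $\delta_\omega<\beta^{+\beta}$. Also
$$\aleph_{\gamma+2}\le\aleph_\alpha^{\aleph_0}\le\mathrm{cov}(\aleph_\alpha,\aleph_n,\omega_1,\omega)\cdot\aleph_n^{\aleph_0}.$$
Since $\aleph_n^{\aleph_0}=\aleph_n$, (N3) follows. Apply Theorem B. The forcing preserves cardinals and adds no countable sequences, so CH and $\aleph_\alpha^{\aleph_0}\ge\aleph_{\gamma+2}$ still hold. ∎

## References

[AM] U. Abraham and M. Magidor, Cardinal arithmetic, in *Handbook of Set Theory*, Springer, 2010, 1149–1227.

[BS] A. Blass and S. Shelah, Ultrafilters with small generating sets, *Israel J. Math.* 65 (1989), 259–271.

[CS] J. Cummings and S. Shelah, Cardinal invariants above the continuum, *Ann. Pure Appl. Logic* 75 (1995), 251–268. arXiv:math/9509228.

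[GM] M. Gitik and M. Magidor, The singular cardinal hypothesis revisited, in *Set Theory of the Continuum*, MSRI Publ. 26, Springer, 1992, 243–279.

[H] S. H. Hechler, On the existence of certain cofinal subsets of ${}^\omega\omega$, in *Axiomatic Set Theory*, Proc. Sympos. Pure Math. 13, Part II, Amer. Math. Soc., 1974, 155–173.

[J] T. Jech, *Set Theory*, third edition, Springer, 2003.

[MRS] P. Matet, A. Rosłanowski and S. Shelah, Cofinality of the nonstationary ideal, *Trans. Amer. Math. Soc.* 357 (2005), 4813–4837. arXiv:math/0210087.

[Sh] S. Shelah, *Cardinal Arithmetic*, Oxford Logic Guides 29, Oxford University Press, 1994.
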